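\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Crit{\operatorname{Crit}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{im}}
\newcommand\rk{\operatorname{rk}}
\newcommand\disc{\operatorname{disc}}
\newcommand\diag{\operatorname{diag}}
\newcommand\slV{\mathfrak{sl}(V)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The McKay correspondence via linear sigma models]{The McKay correspondence in types $D_n$ and $E_6$ via gauged linear sigma models}
\author{Claude}
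\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each surface singularity of type $D_n$ or $E_6$ we give an explicit Calabi--Yau gauged linear sigma model, with connected gauge group, which has the orbifold and the minimal resolution as two geometric phases. In type $D_4$ both spaces are GIT quotients of a complete intersection of three quadrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V=\C^2$ and let $\Gamma\subset SL(V)$ be a finite subgroup. The singularity $X=V/\Gamma$ has two distinguished crepant resolutions, the minimal resolution $\widetilde X$ and the orbifold $[V/\Gamma]$. The McKay correspondence matches their invariants, for instance their derived categories \cite{BKR}.

Abdelgadir and Segal \cite{AS} asked whether these two spaces are GIT quotients of one affine variety. In type $A$ they are both quotients of a vector space by a torus. The main theorem of \cite{AS} answers the question in type $D_4$, using a subvariety of $\C^{15}$ with an action of $(\C^*)^3\times GL_2$. Van de Kreeke \cite{vdK} replaced this variety by an orbit closure which is defined for any finite group. He extended the strategy to all Kleinian singularities, and treated types $A_n$ and $D_n$ in detail.

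These constructions lack one feature of the toric one, which is a \emph{gauged linear sigma model} (GLSM) in the sense of \cite{Witten,FJR}. In a GLSM the equations are the derivatives of a single invariant polynomial on a vector space. This is the setting in which string theory interpolates between an orbifold and its resolution. Remark 1.3 of \cite{AS} leaves open whether type $D_4$ fits into it, the obstacle being that the variety used there is not a complete intersection. Kronheimer's quiver construction \cite{Kr} does use a complete intersection, but it has no orbifold phase.

In this paper we construct such models for \emph{every type $D_n$, and for type $E_6$}. In each case the gauge group is connected, the Calabi--Yau condition holds, and $[V/\Gamma]$ and $\widetilde X$ are the full scheme-theoretic critical loci in two phases. The two phases overlap in a dense open set. In type $D_4$ we keep the group of \cite{AS}, and replace their variety by an irreducible complete intersection of three quadrics in $\C^{12}$. The precise statements are Theorems \ref{thm.D4}, \ref{thm.Dn} and \ref{thm.E6}.

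As in \cite{AS}, we begin with linear algebra data whose generic stabilizer is $\Gamma$, and add a vector $x\in V$. However we do not try to present the category of $\Gamma$-representations, and we make no comparison with the McKay quiver. Instead the Calabi--Yau condition identifies the second phase for us, as we explain in Section \ref{sec.GLSM}.

\begin{rem}
Some of the ingredients are familiar. Compactifications of $SL_2/\Gamma$ were studied by Mukai and Umemura \cite{MU}. Our three quadrics cut out the Fano threefold in family 3.13 that has a $PGL_2$ action (see \cite{CPS}), and our $E_6$ model enlarges the classical quadric of equianharmonic binary quartics. The quartic terms in our $D_n$ superpotential are modelled on the conifold superpotential of \cite{KW}.
\end{rem}

\begin{rem}
The ideal statement would be a Calabi--Yau complete intersection for every Kleinian singularity. We fall short of this in two ways. We have no model in types $E_7$ and $E_8$. And only in type $D_4$ do we prove that the affine variety can be taken to be a complete intersection; in the other cases it is a critical locus.
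\end{rem}

\section{The sigma model approach}\label{sec.GLSM}

By a GLSM we mean a connected reductive group $G$, a representation $M$, and an invariant polynomial $W$ on $M$. We require that $W$ has degree 2 for some linear $\C^*$ action commuting with $G$, called the R-symmetry. The model is \emph{Calabi--Yau} if the character $\det M$ is trivial.

We write $Z=\Crit(W)$ for the critical scheme. Given a character $\theta$, the semistable locus $Z^\theta$ is the set where some semi-invariant, of weight a positive multiple of $\theta$, is non-zero \cite{King}. The corresponding \emph{phase} is the stack $[Z^\theta/G]$. It is \emph{geometric} if $Z^\theta$ is smooth and the stabilizers are finite.

We write characters additively, and $[F]$ denotes the weight of a semi-invariant $F$. We allow rational multiples of characters and of 1-parameter subgroups. A point \emph{converges} under a 1-parameter subgroup $\lambda$ if all its non-zero components have weight $\geq0$. If in addition $\theta(\lambda)<0$ then $\lambda$ \emph{destabilizes} the point, which is then not semistable. Both conditions depend only on the filtrations by subspaces of weight $\geq w$, so we may specify $\lambda$ by giving these. We also use the standard fact that $Z^{\theta+\epsilon\theta'}\subset Z^\theta$ for small $\epsilon>0$.

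Our group will always have a factor $GL(V)$, and we set $\delta=\det V$. We identify $\slV$ with its dual using the trace form, whose isotropic vectors are the nilpotent ones. For $0\neq f\in V$ let $\mu_f$ have weight 1 on $f$ and weight 0 on a complement. It has weights $1,0,-1$ on $\slV$. The Borel subalgebra preserving $\C f$ has weights $\geq 0$, and its nilpotent elements have weight 1. We say that $\mu_f$ is \emph{adapted} to this Borel.

\begin{lem}\label{lagrange}
Suppose $W=F(z)+\sum p_is_i(z)$. Over any open set where the $ds_i$ are independent along $\{s=0\}$, forgetting $p$ identifies $\Crit(W)$ with the critical scheme of $F|_{\{s=0\}}$.
\end{lem}
\begin{proof}
Take the $s_i$ as part of a local co-ordinate system. The critical equations say that $s=0$, that $p_i=-\partial F/\partial s_i$, and that the other derivatives of $F$ vanish.
\end{proof}

The next lemma gives, for Calabi--Yau models, the \emph{a priori} reason for crepancy that is asked for in \cite[Section 2]{AS}.

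\begin{lem}\label{crepant}
Take a Calabi--Yau GLSM with $[Z^{\theta_-}/G]\cong[V/\Gamma]$. Suppose that $Z^{\theta_+}$ is non-empty, smooth, and contained in the closure of $Z^{\theta_-}$. Suppose also that no semisimple element $g\neq1$ fixes a point of $Z^{\theta_+}$. Then $[Z^{\theta_+}/G]\cong\widetilde X$.
\end{lem}
\begin{proof}
Closed orbits in $Z^{\theta_+}$ have reductive stabilizers, so they are free. For dimension reasons all orbits are then closed. By Luna's slice theorem the phase is a smooth variety $X'$, equal to the usual GIT quotient. Since $G$ is connected $Z^{\theta_-}$ is irreducible, so $X'$ is irreducible and shares a dense open set with $X$.

Both $X$ and $X'$ are projective over $\Spec\C[Z]^G$, and $X$ is affine, so $\C[X]$ is integral over $\C[Z]^G$. As $X'$ is normal, functions on $X$ are regular on $X'$. This gives a proper birational morphism $X'\to X$.

Because the critical scheme is smooth, the Hessian of $W$ makes its normal bundle equivariantly self-dual. The characters $\det M$ and $\det\mathfrak g$ are trivial, so $2K_{X'}=0$. Hence $X'$ has no $(-1)$-curves, and the resolution is minimal.
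\end{proof}

\section{The construction in type $D_4$}\label{sec.D4}

Let $\Gamma$ be the quaternion group. Take three lines $L_i$, set $G=GL(V)\times\prod GL(L_i)$, and consider the variables
$$B_i\in\slV\otimes L_i,\qquad \beta\in(L_1L_2L_3\det V)^{-1},\qquad x\in V.$$
Let $Y\subset\C^{12}$ be cut out by
$$\boxed{\;\tr B_2B_3=\tr B_3B_1=\tr B_1B_2=0.\;}$$
We get a GLSM by adding multipliers $p_i$ of R-charge 2 and setting
$$W=p_1\tr B_2B_3+p_2\tr B_3B_1+p_3\tr B_1B_2.$$
Write $\pi$ for the character $L_1L_2L_3$. The variables $B,\beta,x,p$ contribute $3\pi$, $-\pi-\delta$, $\delta$, $-2\pi$ to $\det M$, so the model is Calabi--Yau.

\begin{thm}\label{thm.D4}
The scheme $Y$ is a reduced irreducible complete intersection. For $\theta=\pi+c\delta$ we have $Z^\theta=Y^\theta$, and:
\begin{enumerate}
\item If $c<0$ the phase is the orbifold $[V/\Gamma]$.
\item If $2<c<3$ the phase is the minimal resolution of $V/\Gamma$.
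\end{enumerate}
\end{thm}

We prove this in three lemmas.

\begin{lem}\label{D4smooth}
At a point of $Z^\theta$ all the $B_i$ are non-zero. Wherever they are all non-zero the three equations have independent differentials.
\end{lem}
\begin{proof}
If $B_i=0$ then weight $-1$ on $L_i$ destabilizes. A linear relation between the differentials is a solution of
$$\begin{pmatrix}0&p_3&p_2\\p_3&0&p_1\\p_2&p_1&0\end{pmatrix}\begin{pmatrix}B_1\\B_2\\B_3\end{pmatrix}=0.$$
The determinant $2p_1p_2p_3$ must vanish, so one $p_i$ is zero. As no $B_i$ is zero, the other two vanish as well.
\end{proof}

So $Z^\theta=Y^\theta$, and it is smooth. Take a point of $Y$ with all $B_i\neq0$. If no $B_i$ is nilpotent then they form an orthogonal basis of $\slV$. Otherwise they lie in the orthogonal complement of a nilpotent element, which is a Borel. The trace form has rank one there, so the number $r$ of nilpotent $B_i$ is 2 or 3. We call such a point \emph{degenerate}. Let $\nu$ be the adapted subgroup $\mu_f$, combined with weight $-1$ on $L_i$ for each nilpotent $B_i$. The point converges under $\nu$, since $\beta$ has weight $r-1$, and
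\begin{equation}\label{nu}\theta(\nu)=c-r.\end{equation}

\begin{lem}\label{D4orb}
Part (1) holds, and $Y$ is a reduced irreducible complete intersection.
\end{lem}
\begin{proof}
Let $c<0$. Degenerate points are unstable by \eqref{nu}, and the scalars in $GL(V)$ destabilize points with $\beta=0$. What remains is the set $\beta\det B\neq0$. It is semistable since $\theta=|c|[\beta]+(1+|c|)[\det B]$.

The group $PGL(V)=SO_3$ acts transitively on ordered triples of orthogonal non-isotropic lines, with stabilizer $(\Z_2)^2$. So $G$ is transitive on orthogonal bases $B$, and the stabilizer is the preimage of $(\Z_2)^2$ in $GL(V)$. This acts on $\beta$ through $\det^{-1}$. Fixing $\beta$ therefore leaves the group $\Gamma$, acting on $x\in V$.

The orthogonal bases form an irreducible 6-dimensional set. The degenerate triples, and the solutions with some $B_i=0$, form sets of dimension 5. So $Y$ is an irreducible complete intersection. It is generically smooth, hence reduced.
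\end{proof}

\begin{lem}\label{D4free}
Part (2) holds.
\end{lem}
\begin{proof}
The functions $\det B$ and $\prod(x\wedge B_ix)$ have weights $\pi$ and $\pi+3\delta$, so $Y^\theta\neq\emptyset$. By Lemma \ref{crepant} it remains to rule out a semisimple $g\neq1$ fixing a semistable point.

The scalars destabilize points with $x=0$. So $g$ acts on $V$ as $\diag(1,t)$ in some basis $x,f$, and $t\neq1$ because the $B_i$ are non-zero. Each $B_i$ is an eigenvector for conjugation by $g$, so it is either diagonal or off-diagonal.

If $B$ is a basis then $g$ acts on $\beta$ by $t^{-1}$. If the point is degenerate then $r=2$ by \eqref{nu}. The two nilpotent $B_i$ do not kill $x$, since otherwise $\nu$ shifted by the scalars of weight $-1$ would destabilize. So they kill $f$, and $g$ acts on $\beta$ by $t$.

In both cases $\beta=0$ and exactly two of the $B_i$ are off-diagonal. Take weight 1 on the corresponding two lines $L_i$, and weights $(0,-1)$ on $(x,f)$. The point converges and $\theta=2-c<0$, a contradiction.
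\end{proof}

\section{The construction in type $D_n$}\label{sec.Dn}

Let $\Gamma$ be binary dihedral of order $4m$ with $m\geq2$, so that $n=m+2$. Take three lines $L_0,L_1,L_2$, and two-dimensional spaces $P_k,Q_k$ for $0\leq k\leq m$, where
$$Q_0=V,\qquad P_0=\C\oplus L_0,\qquad P_m=L_1\oplus L_2.$$
The gauge group is
$$G=GL(V)\times\prod_{i=0}^2GL(L_i)\times\prod_{k=1}^{m-1}GL(P_k)\times\prod_{k=1}^mGL(Q_k)\;\cong\;(\C^*)^3\times GL_2^{2m}.$$
A point of $M$ consists of two scalars $\beta$ and $p$, a vector $x\in V$, an element $\Phi\in\slV\otimes L_0^{-1}$, and for $1\leq k\leq m$ linear maps
$$T_k:V\otimes P_k\to Q_k,\qquad a_k:Q_{k-1}\to P_k,\qquad b_k:Q_k\to P_{k-1}\otimes\det V.$$
We view $T_k$ as a pencil of maps $T_k(v):P_k\to Q_k$. We define one more pencil $T_0(v)=(v,\Phi v)$, and we write $T_m(v)=(A_1v,A_2v)$.

Each pencil has an associated binary quadratic form $q_k(v)=\det T_k(v)$. Let $\{q_0,q_m\}$ be the Jacobian determinant of the first and the last, which is again a quadratic form. In a basis $e,f$ of $V$ we set $\kappa=A_1e\wedge A_2f-A_1f\wedge A_2e$ and
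$$\boxed{\;W=\sum_{k=1}^m\tr b_k\big(T_k(e)a_kT_{k-1}(f)-T_k(f)a_kT_{k-1}(e)\big)\;+\;p\,\kappa\;+\;\beta\,\{q_0,q_m\}(x).\;}$$
The R-symmetry has weight 2 on $b,p,\beta$ and fixes the other variables. Define characters
$$\pi_k=\det P_k,\qquad\chi_k=\det Q_k-\det P_k,\qquad\psi_k=\chi_k-\delta.$$
Then $[q_k(x)]=\chi_k$ and $[\disc q_k]=2\psi_k$. To make $W$ invariant we set
$$[p]=-\psi_m,\qquad[\beta]=-\delta-\psi_0-\psi_m.$$
The contributions of $\Phi$, $T_k$ and $(a_k,b_k)$ to $\det M$ are $3\psi_0$, $4\psi_k$ and $-2\psi_{k-1}-2\psi_k$. They add up to $\psi_0+2\psi_m$, which is cancelled by $p,\beta,x$. So the model is Calabi--Yau.

Our stability conditions are $\theta_\pm=\vartheta+c_\pm\delta$, where
$$\vartheta=\sum_{k=1}^m(\pi_k-k\delta)+2\sum_{k=0}^m\psi_k,\qquad c_-=-1,\qquad c_+=\tfrac12(m^2+3m+5).$$
The value of $c_+$ is chosen so that
\begin{equation}\label{thetaplus}
\theta_+=\sum_{k=1}^m\pi_k+2\sum_{k=0}^m\chi_k-(m-\tfrac12)\delta.
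\end{equation}

\begin{thm}\label{thm.Dn}
In this Calabi--Yau GLSM:
\begin{enumerate}
\item The phase for $\theta_-$ is the orbifold $[V/\Gamma]$.
\item The phase for $\theta_+$ is the minimal resolution of $V/\Gamma$.
\end{enumerate}
\end{thm}

We split the proof into a sequence of lemmas. In the first four we fix a point of $Z$ which is semistable for either $\theta_+$ or $\theta_-$.

\begin{lem}
None of the forms $q_k$ is zero.
\end{lem}
\begin{proof}
If $q_k=0$ then the maps $T_k(v)$ either have images in a common line, or have a common kernel. In the first case $k\geq1$, and we put weight $-1$ on the quotient of $Q_k$ by that line.

Otherwise $T_k$ is surjective and the common kernel is a line, on which we put weight 1. This does define a subgroup of $G$. For $k=0$ we have $\Phi=0$, so the line is $L_0$. For $k=m$ it is $L_1$ or $L_2$: if not then $A_2$ is a non-zero multiple of $A_1$, and $\kappa=0$ gives $\det A_1=0$, contradicting surjectivity.

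In both cases $\psi_k=-1$ and $\pi_k\leq1$, while $\delta$ and the other $\psi_j,\pi_j$ vanish. The maps $a$ and $b$ go from $Q$'s to $P$'s, so the point converges and is destabilized.
\end{proof}

Now choose a basis $e,f$ with $q_k(e)\neq0$ for all $k$. Use $T_k(e)$ to identify $P_k$ with $Q_k$, call this space $U_k$, and let $\phi_k$ be its endomorphism $T_k(f)$. This is a change of co-ordinates on an open subset of $M$. We have $q_k(se+tf)=q_k(e)\det(s+t\phi_k)$ and
\begin{equation}\label{chartW}
W=\sum_k\tr b_k(a_k\phi_{k-1}-\phi_ka_k)+p\,\kappa+\beta\,\{q_0,q_m\}(x).
\end{equation}
If $\Phi=\left(\begin{smallmatrix}u&v\\w&-u\end{smallmatrix}\right)$ then $q_0(e)=w$ and $\phi_0=\frac1w\left(\begin{smallmatrix}-u&\;u^2+vw\\1&-u\end{smallmatrix}\right)$. So $\phi_0$ ranges over the matrices with equal diagonal entries and non-zero lower left entry. The equation $\kappa=0$ says that $\phi_m$ also has equal diagonal entries.

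Differentiating \eqref{chartW} shows that on $Z$ the maps $a_k$ and $b_k$ intertwine the $\phi$'s, and that
\begin{equation}\label{preproj}a_kb_k=b_{k+1}a_{k+1}\qquad(0<k<m).\end{equation}
We regard $U=\bigoplus U_k$ as a graded module for the operators $a,b,\phi$. By \eqref{preproj} the submodule $N$ generated by $U_0$ has $N_k=a_k\cdots a_1U_0$. Similarly the submodule generated by $U_m$ has pieces $b_{k+1}\cdots b_mU_m$. We write $\alpha=a_m\cdots a_1$.

\begin{lem}\label{generated}
The module $U$ is generated by $U_0$ and $U_m$. The image of $\alpha$ is not contained in $L_1$ or in $L_2$.
\end{lem}
\begin{proof}
Otherwise there is a proper submodule containing $U_0$ whose part in degree $m$ is $0$, $L_1$, $L_2$ or $U_m$. Put weight 0 on it and weight $-1$ on the quotient, in both $P_k$ and $Q_k$. Then $\delta$ and all the $\psi_k$ vanish, the point converges, and $\sum\pi_k<0$.
\end{proof}

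We are still free to add a multiple of $e$ to $f$, which shifts all the $\phi_k$ by one scalar. Given $f$, we split
$$U=U'\oplus U''$$
into submodules on which $\phi$ is nilpotent and invertible respectively. Then $n_k=\dim U_k'$ is the multiplicity of $f$ as a root of $q_k$. By \eqref{preproj} the trace of $b_ka_k$ on $U''$ is independent of $k$, and we call it $\tau$.

Let $\zeta$ be the central subgroup with weights $1,k,k+1$ on $V,P_k,Q_k$. It has weight 1 on $x$ and weight $-2$ on $\beta$, and it fixes all other variables. We have $\vartheta(\zeta)=0$ and $\delta(\zeta)=2$.

\begin{lem}\label{lambda}
Suppose $\alpha$ is non-zero on $U'$ and zero on $U''$. Then $\tau=0$. There is a 1-parameter subgroup $\lambda$, acting on $V$ as $\mu_f$, under which all variables except possibly $\beta$ converge. It satisfies
$$\psi_k(\lambda)=1-n_k,\qquad\vartheta(\lambda)<0,$$
and $\pi_k(\lambda)=\rk\phi_k$ whenever $n_k=2$. Moreover $x\notin\C f$.
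\end{lem}
\begin{proof}
Every $n_k$ is positive, so $\dim U''_k\leq1$. Hence some $a_k$ vanishes on $U''$, and $\tau=0$. It follows that for each $k$ one of $a_k,b_k$ vanishes on $U''$.

Let $j<m$ be the last index with $N_j\cap U''\neq0$, or $-1$ if there is none. On $U''$ we have $b_k=0$ for $k\leq j$, since there $a_k\neq0$. We also have $a_k=0$ for $k>j$. For $k=j+1$ this is the definition of $j$, and for larger $k$ it holds because $b_k$ maps onto $U''_{k-1}$ by Lemma \ref{generated}.

Set $w_k=k$ for $k\leq j$ and $w_k=0$ for $k>j$. We define $\lambda$ as follows.
\begin{itemize}
\item On $U'_k$, in both $P_k$ and $Q_k$, put weight 1 on $\phi_kU'_k$ and weight 0 on the quotient.
\item On $U''_k$ put weight $w_k$ in $P_k$, and weight $w_k+1$ in $Q_k$.
\end{itemize}
These filtrations come from a subgroup of $G$. The weight 1 line in $Q_0=V$ is $T_0(f)P_0=\C f$, as required. On $P_0$ or $P_m$ the filtration is non-trivial only if the matrix $\phi_k$ is non-zero and nilpotent. It then has zero diagonal, so its image is one of the lines $L_i$.

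By construction $T_k(e)$ does not lower weights, and $T_k(f)$ raises them by at least 1. On $U'$ the maps $a,b$ preserve the filtration. On $U''$ we need $w_k\geq w_{k-1}+1$ if $a_k\neq0$, and $w_k\leq w_{k-1}$ if $b_k\neq0$, and both conditions hold. Clearly $\psi_k=1-n_k\leq0$, so $p$ converges. Also $\pi_k\leq k$ for $k\geq1$, and $\pi_m\leq1<m$. Hence $\vartheta(\lambda)<0$.

Finally $\beta$ has weight at least $-1$. If $x$ were in $\C f$ then the point would converge under $\lambda-\frac12\zeta$. This subgroup has $\delta=0$, so it would destabilize for both $\theta_\pm$.
\end{proof}

\begin{lem}\label{types}
All the $q_k$ are proportional, and the point has one of the following two types.
\begin{enumerate}
\item[(I)] $q_0$ has distinct roots. Taking $f$ to be either root, $U'$ and $U''$ are both chains of lines, and $\tau$ is a non-zero multiple of $\beta\,(x\wedge f)^2$.
\item[(II)] $q_0$ has a double root $f$, and $U''=0$.
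\end{enumerate}
\end{lem}
\begin{proof}
Since $\alpha\neq0$ we can choose $f$ so that $\alpha$ is non-zero on $U'$. Then $f$ is a root of every $q_k$. Suppose $q_0$ and $q_m$ are not proportional. Then $\alpha$ vanishes on $U''$, and $\{q_0,q_m\}(x)$ is a non-zero multiple of $(x\wedge f)^2$. So $\partial W/\partial\beta=0$ gives $x\in\C f$, contradicting Lemma \ref{lambda}.

Thus $q_0$ and $q_m$ are proportional. If $n_0=n_m=2$ then $U''=0$ by Lemma \ref{generated}. If $n_0=n_m=1$ then $U'_m\subset N$. The same lemma then shows that $U'\subset N$, so all $n_k=1$, and that $\phi$ has only one eigenvalue $\eta$ on $U''$.

For the formula in (I), vary $\phi_0$ by $\epsilon$ times the projection onto $U_0''$. This is allowed because the projection is a combination of $1$ and $\phi_0$. The first term of \eqref{chartW} changes by $\epsilon\tau$. Up to scale $q_m=s(s+\eta t)$ and $q_0$ becomes $s(s+\eta t)+\epsilon st$, so their Jacobian becomes $-2\epsilon s^2$. The vanishing of $dW$ gives the claim.
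\end{proof}

Let $Z^o\subset Z$ be the locus where $\beta$, every $\det a_k$ and every $\disc q_k$ are non-zero.

\begin{lem}\label{Zo}
Consider the open set of $Z$ where no $q_k$ is zero and $\alpha$ is invertible. It is smooth, it contains $Z^o$ as a dense subset, and on it $\beta=0$ implies $b=p=0$. Moreover $[Z^o/G]\cong[V/\Gamma]$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lagrange} with multipliers $b,p$. The equations are $\phi_k=a_k\phi_{k-1}a_k^{-1}$ and $\kappa=0$. After solving for the $\phi_k$, the last one becomes $\tr(H\alpha\phi_0\alpha^{-1})=0$ with $H=\diag(1,-1)$. Its derivative in $a_m$ vanishes only if $\phi_m$ is diagonal, hence scalar. This is impossible since $\phi_0$ is not scalar. So the equations are transverse, and $\beta$ and the parameters of $\phi_0$ are part of a co-ordinate system on their zero locus. The function $\{q_0,q_m\}(x)$ vanishes on this locus. The first three claims follow.

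At a point of $Z^o$ let $f,f'$ be eigenvectors of $\Phi$, and identify $P_k=Q_{k-1}$ using $a_k$. The equations $T_k(f)T_{k-1}(f')=T_k(f')T_{k-1}(f)$ show inductively that $P_k$ has a basis $f^k,f'^k$ for $k\geq1$, with
$$T_k(f)f^k=f^{k+1},\qquad T_k(f')f'^k=f'^{k+1},\qquad T_k(f)f'^k=T_k(f')f^k=0.$$
The equation $\kappa=0$ says that $L_1,L_2$ are spanned by $f^m\pm cf'^m$ for some $c\neq0$, and rescaling $f'$ makes $c=1$. So $G$ is transitive on the data $(\Phi,T,a)$. The stabilizer is the subgroup of $GL(V)$ preserving the pair $\{\C f,\C f'\}$ and each of the lines $\C(f^m\pm f'^m)$.

The polarized discriminant of $q_0$ and $q_m$ is non-zero and has weight $\psi_0+\psi_m$, so this stabilizer acts on $\beta$ through $\det^{-1}$. Fixing $\beta$ leaves the matrices $\diag(t,t^{-1})$ with $t^{2m}=1$, and the maps $f\mapsto tf'$, $f'\mapsto-t^{-1}f$ with $t^{2m}=(-1)^m$. This is $\Gamma$, acting on $x\in V$.
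\end{proof}

\begin{lem}
The $\theta_-$-semistable locus is $Z^o$.
\end{lem}
\begin{proof}
Points with $\beta=0$ are destabilized by $\zeta$. Points of type (II) are destabilized by $\lambda$, under which $\beta$ has weight 1. Take a semistable point of type (I), and suppose $\alpha$ vanishes on one summand, say $U''$. Lemma \ref{lambda} gives $\tau=0$ and $x\notin\C f$, which contradicts Lemma \ref{types}. So $Z^{\theta_-}\subset Z^o$.

Conversely,
$$\pi_k-k\delta=\sum_{j=1}^k[\det a_j]+\sum_{j=1}^{k-1}\psi_j,\qquad-\delta=[\beta]+\psi_0+\psi_m.$$
So $\theta_-$ is a positive combination of weights of functions that do not vanish on $Z^o$.
\end{proof}

This proves part (1) of Theorem \ref{thm.Dn}. We now turn to $\theta_+$.

\begin{lem}\label{plus}
At a $\theta_+$-semistable point $q_k(x)\neq0$ for all $k$. If the point has type (II) then $\alpha$ is invertible.
\end{lem}
\begin{proof}
Suppose $x\in\C f$ for a root $f$ of $q_0$. By Lemma \ref{lambda}, $\alpha$ must be non-zero on $U''$, so we are in type (I). Then $\tau=0$, so $b$ vanishes on $U''$. Take $\mu_f$ on $V$, weight $k$ on $P_k$, and weights $k,k+1$ on the lines $U'_k,U''_k$ in $Q_k$. After subtracting $\zeta$ the point converges, and $\theta_+=\frac12m(m+1)-c_+<0$. This proves the first claim.

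A point of type (II) converges under $\lambda$, and by \eqref{thetaplus}
$$\theta_+(\lambda)=\sum_{k=1}^m\rk\phi_k-(m-\tfrac12).$$
So $\phi_m\neq0$. The only line preserved by $\phi_m$ is then $L_1$ or $L_2$, and Lemma \ref{generated} shows that $\alpha$ is surjective.
\end{proof}

From now on we take $e=x$.

\begin{lem}\label{plussmooth}
The locus $Z^{\theta_+}$ is non-empty, smooth, and contained in the closure of $Z^o$.
\end{lem}
\begin{proof}
The determinant of $a_kT_{k-1}(x)\cdots T_1(x)a_1:V\to P_k$ has weight $\pi_k-\delta$. The image of $x$ under this map for $k=m$ has two components, whose product has weight $\pi_m$. These functions and the $q_k(x)$ are non-zero at a general point of $Z^o$. Such a point is semistable, because
$$\theta_+=\sum_{k=1}^{m-1}(\pi_k-\delta)+\tfrac12(\pi_m-\delta)+\tfrac12\pi_m+2\sum_{k=0}^m\chi_k.$$

By Lemmas \ref{Zo} and \ref{plus} it remains to study $Z$ near a point of type (I). We may hold $x$ fixed using $GL(V)$, and eliminate $p$ by imposing $\kappa=0$. The last term of \eqref{chartW} is $\bar\beta(\tr\phi_m-\tr\phi_0)$, where $\bar\beta=2\beta q_0(x)q_m(x)$.

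Near our point each $\phi_k$ has distinct eigenvalues $\eta_k^1,\eta_k^2$, with $\eta^i_k$ close to $\eta^i_0$. They form part of an analytic co-ordinate system. This includes $k=0$ and $k=m$, since we may always vary $\phi_k$ by a polynomial in $\phi_k$. Writing $a_k,b_k$ in analytically varying eigenbases gives
$$W=\sum_{k,i}(\eta^i_k-\eta^i_{k-1})(\bar\beta-a_k^{ii}b_k^{ii})+\sum_k\sum_{i\neq j}(\eta^j_{k-1}-\eta^i_k)\,b_k^{ji}a_k^{ij}.$$
This has the form of Lemma \ref{lagrange} with $F=0$. The multipliers are $\eta^i_k-\eta^i_{k-1}$ and $(\eta^j_{k-1}-\eta^i_k)b^{ji}_k$, and the equations are
\begin{equation}\label{local}a_k^{ii}b_k^{ii}=\bar\beta,\qquad a_k^{ij}=0\quad(i\neq j).\end{equation}
On one of the two chains every $a_k$ is non-zero. On the other, by Lemma \ref{generated}, there is an index $l$ such that $a_k\neq0$ for $k<l$ and $b_k\neq0$ for $k>l$. So at most one pair $(a^{ii}_k,b^{ii}_k)$ vanishes. Hence the equations \eqref{local} are transverse, and $\bar\beta$ is not identically zero on their zero locus near our point. The nearby points with $\bar\beta\neq0$ lie in $Z^o$.
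\end{proof}

\begin{lem}\label{plusfree}
No semisimple $g\neq1$ fixes a point of $Z^{\theta_+}$.
\end{lem}
\begin{proof}
Let $g$ be semisimple and fix such a point. Choose $f$ so that $g=\diag(1,t)$ in the basis $x,f$. Then $g$ acts on $U$, commuting with $a$ and satisfying
$$g\phi g^{-1}=t\phi,\qquad gbg^{-1}=t^{-1}b.$$
It acts on $U_0$ as $\diag(1,t)$, and on $\beta$ by $t$.

If $t=1$ then $g$ is trivial on $N$. It is diagonal on $L_1\oplus L_2$, so Lemma \ref{generated} shows that it is trivial on $U_m$, and then on all of $U$. So $g=1$.

If $t\neq1$ then $\beta=0$. In type (I) the element $g$ must exchange the two eigenspaces of $\phi$, so in either type $\alpha$ is invertible. By Lemma \ref{Zo} we have $b=p=0$. Now $g$ has eigenvalues $1,t$ on $V$ and on every $P_k$ and $Q_k$. Put weights $0,-1$ on the corresponding eigenlines. The point converges, and $\theta_+=-m+(m-\frac12)<0$, a contradiction.
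\end{proof}

Part (2) of Theorem \ref{thm.Dn} now follows from Lemmas \ref{crepant}, \ref{plussmooth} and \ref{plusfree}.

\begin{rem}
The term $\beta\{q_0,q_m\}(x)$ is the key to the construction. It deforms the reducible equations $a_kb_k=0$ into \eqref{local}, which is the quiver description of the resolved $A_{m-1}$ singularity. This supplies the long arm of the $D_n$ diagram. The price is that $\beta$ carries R-charge, so the R-symmetry acts on the two phases by dilating $V$. In Sections \ref{sec.D4} and \ref{sec.E6} it acts on them trivially.
\end{rem}

\section{The construction in type $E_6$}\label{sec.E6}

Let $\Gamma$ be the binary tetrahedral group. The idea is to let the three lines of Section \ref{sec.D4} be permuted cyclically, by making them the eigenlines of a pencil.

Take three-dimensional spaces $P,Q$ and a line $L$. Our variables are a vector $x\in V$, five scalars $\beta,y_1,z_1,y_2,z_2$, and maps
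$$B:\slV\to P,\qquad T_1:P\to Q,\qquad T_2:P\to Q\otimes L.$$
Setting $S=BB^\top\in\Sym^2P$, we impose the seven equations
$$\boxed{\;T_1ST_2^\top=T_2ST_1^\top,\qquad\det(sT_1+tT_2)=y_1z_1^2\,s^3+y_2z_2^2\,t^3.\;}$$
Here the first is an equation in $\wedge^2Q\otimes L$, and the second is an equality of binary cubics. As before, $W$ pairs the equations with multipliers of R-charge 2. The gauge group is
$$G=GL(V)\times GL(P)\times GL(Q)\times GL(L)\times(\C^*)^2,$$
where the last factor scales $z_1$ and $z_2$. Write $\pi=\det P$, $\Delta_i=[\det T_i]$ and $\Delta=\Delta_1+\Delta_2$. The remaining weights are
$$[y_i]=\Delta_i-2[z_i],\qquad[\beta]=-\delta-\pi-\Delta+[z_1z_2].$$
The variables $B$, $T$ and $(y,z)$ contribute $3\pi$, $3\Delta$ and $\Delta-[z_1z_2]$ to $\det M$. The two sets of multipliers contribute $-2\pi-\Delta$ and $-2\Delta$. The total is cancelled by $\beta$ and $x$, so the model is Calabi--Yau.

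\begin{thm}\label{thm.E6}
Let $\vartheta=3\pi+2\Delta$ and let $\epsilon>0$ be small and rational.
\begin{enumerate}
\item The phase for $\theta_-=\vartheta-\epsilon\delta$ is the orbifold $[V/\Gamma]$.
\item The phase for $\theta_+=\vartheta+6\delta+\epsilon(3\delta+[z_1z_2])$ is the minimal resolution of $V/\Gamma$.
\end{enumerate}
\end{thm}

The model is symmetric in the indices $1,2$, after replacing $Q,L$ by $Q\otimes L,L^{-1}$. When $T_1$ is invertible we use it to identify $Q$ with $P$, and we write $\phi$ for $T_2$. The equations then say that $\phi S=S\phi^\top$, and that $\phi$ has characteristic polynomial $t^3-\det\phi$. If $B$ is also invertible we identify $P$ with $\slV$, and $\phi$ is self-adjoint.

\begin{lem}\label{E6types}
Up to this symmetry, a point of $Z^{\theta_\pm}$ has one of two types.
\begin{enumerate}
\item[(I)] Both $T_i$ are invertible, and the components $B_1,B_2,B_3$ of $B$ along the three eigenlines of $\phi$ are non-zero.
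\item[(II)] $T_1$ and $B$ are invertible, and $\phi$ is nilpotent of rank 2.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to destabilize every other point for both $\vartheta$ and $\vartheta+6\delta$. We use subgroups with $\Delta_i\leq0$, where $\Delta_i<0$ only if $\det T_i=0$. In that case $y_i$ or $z_i$ vanishes, and we take $[z_i]=0$ or $\Delta_i/2$ accordingly. Otherwise we take $[z_i]=0$. Then $y$, $z$ and the multipliers of the cubic equation converge, and
\begin{equation}\label{betabound}[\beta]\geq-\delta-\pi-\tfrac12\Delta.\end{equation}
All weights on $\wedge^2Q\otimes L$ will be $\leq0$, so the other multipliers converge too. Weights that we do not mention are zero.

Suppose first that neither $T_i$ is invertible, so the whole pencil is singular. By Kronecker's classification of pencils we are in one of the following cases.
\begin{enumerate}
\item[(a)] The $T_i$ kill a common line in $P$. Give it weight 1.
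\item[(b)] Their images lie in a common plane in $Q$. Give the quotient weight $-1$.
\item[(c)] The pencil is a direct sum of indecomposable pencils $P'\to Q'$ and $P''\to Q''$, with dimensions $(2,1)$ and $(1,2)$. The first equation then says that $S\in\Sym^2P'$. So the component of $B$ along $P''$ is nilpotent, and orthogonal to the other components. Give $P''$ and $Q''$ weight $-1$. If that component is non-zero, act also on $V$ by the subgroup adapted to its Borel.
\end{enumerate}
Now suppose $T_1$ is invertible. The points not of type (I) or (II) are covered by three more cases.
\begin{enumerate}
\item[(d)] $\im B$ lies in a $\phi$-stable subspace of codimension $d>0$. Give the quotient weight $-1$, in both $P$ and $Q$.
\item[(e)] We are not in case (d), $\phi$ is nilpotent, and $B$ is not invertible. Since $\im S$ is $\phi$-stable it is strictly smaller than $\im B$. So $\rk S\leq1$, and $\im B^\top$ is a degenerate subspace of $\slV$. It lies in a Borel, and $B^\top(\ker S)$ consists of nilpotent elements. Choose a $\phi$-stable full flag whose line contains $\im S$. Give it weights $0,-1,-2$, give $L$ weight $-1$, and act on $V$ by twice the adapted subgroup.
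\item[(f)] $B$ is invertible and $\phi^2=0$. Then $\phi$ maps into an isotropic line and kills its orthogonal Borel. Use the adapted subgroup on $V$ and on $P=Q=\slV$, with weight $-2$ on $L$.
\end{enumerate}
The resulting weights are
$$\begin{array}{c|cccccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}&\text{(f)}\\\hline
\pi&1&0&-1&-d&-3&0\\
\Delta&-2&-2&-2&0&-3&-6\\
\delta&0&0&0\text{ or }1&0&2&1
\end{array}$$
In each column the bound \eqref{betabound} is non-negative, and $\vartheta\leq\vartheta+6\delta<0$.
\end{proof}

In type (I) the first equation reads $\tr B_iB_j=0$ for $i\neq j$. Let $G'\subset G$ be the product of $GL(V)$ with the torus scaling the three eigenlines. It fixes $T,y,z$, and its action on $(B,\beta,x)$ is that of Section \ref{sec.D4}. The characters $\theta_-$ and $\theta_+$ restrict to $3(\pi+c\delta)$, with $c=-\epsilon/3$ and $c=2+\epsilon$ respectively.

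Let $Z^o$ be the locus where $\beta\det B\det T_1\det T_2\neq0$.

\begin{lem}\label{E6orb}
At points of type (I) or (II) the multipliers vanish and $Z$ is smooth, and all such points lie in the closure of $Z^o$. Moreover $Z^{\theta_-}=Z^o$ and $[Z^o/G]\cong[V/\Gamma]$.
\end{lem}
\begin{proof}
In both types $\phi$ is a regular matrix, so the four coefficients of $\det(sT_1+tT_2)$ have independent differentials in $T$. The other three equations have independent differentials in $B$. In type (I) this is Lemma \ref{D4smooth}. In type (II) the map $B\mapsto S$ is a submersion. By regularity the map $S\mapsto\phi S-S\phi^\top$ has kernel of dimension at most 3, so it surjects onto $\wedge^2P$.

Now Lemma \ref{lagrange} applies, and $\beta,y,z$ are part of a co-ordinate system on $Z$. So points of type (I) with $\beta\neq0$ are dense. These lie in the closure of $Z^o$ by Lemma \ref{D4orb}.

For $\theta_-$, the points of type (I) outside $Z^o$ are already unstable for $G'$. In type (II) the flag $\im\phi^2\subset\im\phi$ consists of an isotropic line and its orthogonal Borel. The adapted subgroup, with weight $-1$ on $L$, has $(\pi,\Delta,\delta)=(0,-3,1)$, so it destabilizes by \eqref{betabound}. Conversely $\theta_-$ is a positive combination of the weights of $\beta,\det B,y_i,z_i$. So $Z^{\theta_-}=Z^o$.

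On $Z^o$ we can normalize $B$, $T_1$, $z_1$ and $z_2$. What remains is $\beta$, $x$, and a self-adjoint $\phi$ whose eigenvalues are proportional to the cube roots of unity. Up to scale such a $\phi$ is a cyclically ordered triple of orthogonal non-isotropic lines. The group $SO_3$ is transitive on these, with the tetrahedral group as stabilizer. Fixing $\beta$ leaves its preimage $\Gamma\subset SL(V)$.
\end{proof}

This proves part (1). By Lemma \ref{crepant}, part (2) follows from our last lemma.

\begin{lem}
The locus $Z^{\theta_+}$ is non-empty, and no semisimple $g\neq1$ fixes a point of it.
\end{lem}
\begin{proof}
Identify $\Sym^2V=\slV\otimes\det V$ and set $w=B(x^2)$. For a basis $e,f$ of $V$ define
$$F_0=\det\begin{pmatrix}T_1&T_1w&T_2w&0\\T_2&0&0&T_1w\end{pmatrix},\qquad F_1=\det\big(T_1B(xe),\,T_1B(xf),\,T_2w\big),$$
and define $F_2$ by exchanging $T_1$ and $T_2$ in $F_1$. Then
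$$[F_0]=\pi+\Delta+3\delta,\qquad[F_1F_2]=2\pi+\Delta+4\delta.$$
On $Z^o$ these three functions are proportional to $\det(w,\phi w,\phi^2w)$ and $\langle w,\phi^{\pm1}w\rangle$, so they are non-zero for general $x$. The product
$$F_0^2F_1^3F_2^3\,(\det B)\,y_1z_1^2\,y_2z_2^2$$
has weight $3(\vartheta+6\delta)$, and the weights of its factors span the space of characters. Perturbing the exponents shows that $Z^{\theta_+}\neq\emptyset$.

Suppose a semisimple $g\neq1$ fixes a semistable point. The scalars in $GL(V)$ show that $x\neq0$, so $g=\diag(1,t)$ in some basis $x,f$. When $B$ and $T_1$ are invertible, let $\sigma_j$ be the subgroup with weights $(0,-1)$ on $(x,f)$, the induced weights on $P=Q=\slV$, weight 1 on $L$, and weight $j$ on $z_2$. It has
$$[y_2]=3-2j,\qquad[\beta]=j-2,\qquad\theta_+(\sigma_j)=\epsilon(j-3).$$

\emph{Type (I).} The point is semistable for $G'$, so by Lemma \ref{D4free} its stabilizer in $G'$ is trivial. Hence $g$ permutes the eigenlines of $\phi$ cyclically, and $g^3=1$. Either all or none of the $B_i$ are nilpotent, and the first is excluded by \eqref{nu}. So $B$ is invertible and $t$ is a primitive cube root of unity. Since $g$ acts on $\beta$ by $t^{-1}$, we have $\beta=0$.

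Conjugation by $g$ multiplies $\phi$ by a primitive cube root of unity. So under the subgroup $\diag(1,u^{-1})$ of $GL(V)$, one of $\phi^{\pm1}$ has weights in $\{-1,2\}$. By symmetry we may assume it is $\phi$. Then $\sigma_0$ destabilizes.

\emph{Type (II).} If $t=1$ then $g$ lies in the factor scaling $z_2$, so $z_2=\beta=0$. But then that factor, taken with weight $-1$, destabilizes.

So $t\neq1$, and the Borel $\im\phi$ preserves either $\C x$ or $\C f$. In the first case shift the subgroup used in Lemma \ref{E6orb} by the scalars of weight $-1$. This has $(\pi,\Delta,\delta)=(0,-3,-1)$, and it destabilizes.

In the second case $\phi$ has components of weights 1 and 2 for $\mu_f$. The first is non-zero, and $\phi$ is an eigenvector of $g$, so the second vanishes. Hence each $\sigma_j$ fixes $B,T,x$. Now $\sigma_0$ shows that $\beta\neq0$, and $\sigma_2$ shows that $y_2\neq0$. If $g$ scales $z_2$ by $u$, then it scales $\beta$ by $t^2u$ and $y_2$ by $t^{-3}u^{-2}$. Both must equal 1, which forces $t=1$, a contradiction.
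\end{proof}

\end{document}
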